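# Boost Invariance of the Born Term for Bound States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the equal-time bound states of lowest order in $\hbar$, introduced by Brodsky and Hoyer, are Poincaré covariant. In $D=1+1$ dimensions we extend the hidden boost invariance of the two-body equation to any number of constituents, with any masses and in any representations of a compact gauge group. Finite boosts are unitary, are given by a series which converges for every $\hbar$, and transform the currents as vectors. We also prove a converse: for massive constituents, a nonzero instantaneous potential is covariant only if $D=1+1$ and it is the energy of a piecewise constant flux. The covariance attributed to the linear potential in $D=3+1$ therefore does not hold, and we show that it fails already for the energies. At leading order in $\hbar$, the binding energy of the lightest meson moving with Lorentz factor $\gamma$ is too large by a factor of at least $\gamma^{4/9}$. For every quark mass, the high-spin states of the leading Regge trajectory violate $E^2=M^2+P^2$ as well.

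## I. Introduction

A symmetry which a field theory has for all values of $\hbar$ must be shared by the leading term of its $\hbar$ expansion. For bound states defined at equal time this is a strong condition, because the boost generator contains the interaction. Brodsky and Hoyer [1,2] proposed a Born term for relativistic bound states, in which a fixed number of Dirac particles propagate forward in time and interact through an instantaneous potential. Their main test of this proposal was a hidden boost invariance [3]: in $D=1+1$ the two-body equation with a linear potential gives $E=\sqrt{M^2+P^2}$. They stated that Poincaré invariance also holds for a linear potential in $D=3+1$.

A classical example indicates why the dimension matters. In $D=1+1$ the action due to $V=\sigma|x|$ is $\sigma$ times the area between the world lines, which is Lorentz invariant. In $D=3+1$, let two massless quarks circle the $z$ axis at separation $\rho$, with angular momentum $J$ and total momentum $P$ along the axis. Their energy is

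$$E=\min_\rho\Big[\sqrt{P^2+4J^2/\rho^2}+\sigma\rho\Big].\tag{1}$$

Then $E^2-P^2$ equals $8\sigma J$ at rest but grows like $P^{2/3}$ at large $P$. Neither observation settles the quantum problem. The Born wave functions have negative-energy components and are only locally normalizable.

In $D=1+1$, Dietrich, Hoyer and Järvinen [4,5] constructed the Poincaré generators of QED and QCD from field operators and boosted the two-body states explicitly (see also [6]). The formal generator algebra of two-dimensional QCD goes back to Bars and Green [7]. If the particles are instead given the kinetic energy $\sqrt{p^2+m^2}$, the kink of the potential makes the algebra anomalous [8]. Covariant $N$-body dynamics has been constructed rigorously for massless Dirac particles with contact interactions [9]. We know of no construction of finite boosts for confined baryons or multiquark states at equal time.

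In $D=3+1$ the evidence for covariance first came from configurations with the quark separation parallel to $\boldsymbol P$ [2–5]. It was later argued to hold for the full wave functions and form factors [10], and it remains part of the approach [11]. On the other hand, Poincaré invariance is known to require momentum-dependent corrections to a static potential at order $1/m^2$ [12]. Omitting such relativistic corrections makes the kinetic and rest masses differ [13]. In a moving atom they are supplied by transverse photons [14].

We shall settle the question in every dimension. Section III constructs the Poincaré group for $N$ constituents in $D=1+1$, and Section IV classifies the covariant potentials. Section V gives the leading term of the $\hbar$ expansion of the masses for any $N$, dimension and velocity. Section VI treats relativistic mesons in $D=3+1$, with no assumption on the wave function at large distances.

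## II. The Born Hamiltonian

We use the scheme of Ref. [1], in which $m/\hbar$ and $\tilde g=g/\hbar$ are fixed, and divide the Hamiltonian by $\hbar$. Energies, momenta and masses are then inverse lengths, and $\hbar$ appears only as a factor in the potential.

With retarded propagation the number $N$ of constituents is conserved. In $d=D-1$ space dimensions the wave function has one Dirac index for each constituent and takes values in a finite-dimensional color space. The generators of translations are

$$H=\sum_{j=1}^N(\boldsymbol\alpha_j\cdot\boldsymbol p_j+m_j\beta_j)+V(\boldsymbol x_1,\dots,\boldsymbol x_N),\qquad \boldsymbol P=\sum_j\boldsymbol p_j .\tag{2}$$

The potential $V$ is continuous and translation invariant. It is a Hermitian matrix in color and does not act on the Dirac indices. For $N=2$ this is the Hamiltonian of Ref. [1], where $\boldsymbol\alpha_2$ and $\beta_2$ are written as matrices acting from the right. We denote by $H(P)$ the operator on functions of the relative coordinates at fixed total momentum.

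Both $H$ and $H(P)$ are essentially self-adjoint on smooth functions of compact support. Indeed, suppose $H\psi=\pm i\psi$ with $\psi\in L^2$, and let $\chi$ be a smooth cutoff. Then $\chi\psi$ lies in the domain of the free Hamiltonian, so $\langle\chi\psi,H\chi\psi\rangle$ is real. This gives $\|\chi\psi\|\le\|[H,\chi]\psi\|$, which tends to zero as the cutoff is scaled to infinity. Hence $\psi=0$.

Each constituent has a current

$$\mathcal J_j^\mu(t,\boldsymbol z)=e^{iHt}\,\delta(\boldsymbol x_j-\boldsymbol z)\,(1,\boldsymbol\alpha_j)^\mu\,e^{-iHt}.\tag{3}$$

For distinct flavors these are the flavor currents. They become bounded operators when smeared with test functions. We call $H$ *covariant* if the translations generated by (2) extend to a unitary representation of the connected Poincaré group, or its cover, such that

$$U(\Lambda)^{-1}\mathcal J_j^\mu(y)\,U(\Lambda)=\Lambda^\mu{}_\nu\,\mathcal J_j^\nu(\Lambda^{-1}y).\tag{4}$$

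## III. Boosts of $N$-body states in $D=1+1$

Let the constituents have color generators $T_j^a$ and form a singlet. By Gauss' law the electric field at $z$ is the total charge of the set $S(z)=\{j:x_j<z\}$. The field energy is

$$V=\int dz\;\epsilon_{S(z)},\qquad \epsilon_\emptyset=\epsilon_{\{1,\dots,N\}}=0,\tag{5}$$

with

$$\epsilon_S=\tfrac12\hbar\tilde g^2\sum_a\Big(\sum_{j\in S}T^a_j\Big)^2 .\tag{6}$$

For an $SU(3)$ baryon, $V=\frac23\hbar\tilde g^2(\max x_j-\min x_j)$. For a tetraquark the $\epsilon_S$ are matrices which do not all commute. However, $\epsilon_S$ commutes with $\sum_{j\in S}T_j^a$ and with every $T_j^a$ with $j\notin S$. Therefore

$$[\epsilon_S,\epsilon_{S'}]=0\quad\text{whenever }S\subset S'.\tag{7}$$

We call $V$ a *flux potential* if it has the form (5), with any Hermitian matrices obeying (7). In this section we prove the following.

*For every flux potential, every $N$ and all masses, $H$ is covariant. The boosts also map the locally normalizable solutions with energy $M$ at rest one-to-one onto those with $E=M\cosh\xi$, $P=M\sinh\xi$.*

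The boost generator is the first moment of the energy density, as in [4,7]:

$$K=\sum_j\Big[\tfrac12\alpha_j\{x_j,p_j\}+m_jx_j\beta_j\Big]+W,\qquad W=\int dz\;z\,\epsilon_{S(z)} .\tag{8}$$

Both $V$ and $W$ are locally Lipschitz. Moving $x_j$ changes their integrands only at $z=x_j$. A common translation by $a$ changes $W$ by $aV$. In a given configuration the sets $S(z)$ are nested. These three facts give

$$\partial_jW=x_j\,\partial_jV,\qquad \sum_j\partial_jW=V,\qquad [W,V]=0 .\tag{9}$$

The free generators satisfy $[K,H]=iP$ and $[K,P]=iH$. The interaction adds $i\sum_j\alpha_j(\partial_jW-x_j\partial_jV)+[W,V]$ to the first commutator and $i\sum_j\partial_jW$ to the second. With $Q_\pm=H\pm P$, Eq. (9) thus gives

$$[K,Q_\pm]=\pm iQ_\pm .\tag{10}$$

Only first derivatives of $V$ and $W$ occur, so there are no contact terms at $x_i=x_j$.

Let $\mathcal D$ be the space of compactly supported wave functions in the Sobolev space $H^1$. On $\mathcal D$ we read the commutator as the form $\langle K\phi,Q_\pm\psi\rangle-\langle Q_\pm\phi,K\psi\rangle$. Equation (10) extends from smooth functions to $\mathcal D$ by continuity.

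Commutation relations of unbounded operators need not integrate to a group, so we construct the finite boosts directly. Take $\alpha_j$ diagonal, with eigenvalues $s_j=\pm1$. The first term of (8) generates the dilations

$$[B_0(\xi)\psi]_s(x)=e^{\xi\sum_js_j/2}\,\psi_s(e^{s_1\xi}x_1,\dots,e^{s_N\xi}x_N).\tag{11}$$

With $Y=\sum_jm_jx_j\beta_j+W$, define $B(\xi)$ on $\mathcal D$ by the Dyson series

$$B(\xi)=\sum_{n\ge0}i^n\!\int_0^\xi\! d\xi_n\cdots\!\int_0^{\xi_2}\!d\xi_1\;B_0(\xi-\xi_n)\,Y\cdots Y\,B_0(\xi_2-\xi_1)\,Y\,B_0(\xi_1).\tag{12}$$

Suppose $\psi$ is supported in the cube $|x_j|\le R$. Every factor $Y$ then acts on a function supported in $|x_j|\le e^{|\xi|}R$. On such functions $Y$ has a finite $H^1$ operator norm $C$, while $B_0(\eta)$ has $H^1$ norm at most $e^{|\eta|}$. The $n$th term of $B(\xi)\psi$ is therefore bounded in $H^1$ by

$$e^{|\xi|}\,\frac{(C|\xi|)^n}{n!}\,\|\psi\|_{H^1}.$$

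The series converges, and its sum is an entire function of $\hbar$ and the masses.

The sum lies in $\mathcal D$, is continuous in $\xi$ in the $H^1$ norm, and solves $\partial_\xi\psi=iK\psi$ in $L^2$. Since $K$ is symmetric on $\mathcal D$, such solutions have constant norm and are unique. Hence $B(\xi)$ extends to a unitary group which preserves $\mathcal D$. The same construction, with translations in place of (11), applies to the groups generated by $H$, $P$ and $Q_\pm$.

For $\phi,\psi\in\mathcal D$ we may now differentiate $\langle B(\xi)\phi,Q_\pm B(\xi)\psi\rangle$. By (10) its derivative is $\pm$ itself, so

$$B(\xi)^{-1}Q_\pm B(\xi)=e^{\pm\xi}Q_\pm\quad\text{on }\mathcal D .\tag{13}$$

Uniqueness of solutions turns this into $B(\xi)^{-1}e^{iaQ_\pm}B(\xi)=\exp(iae^{\pm\xi}Q_\pm)$. The translations commute with each other because $V$ is translation invariant. These are the relations of the Poincaré group.

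For the currents, put $A_f=f(x_j)(1\pm\alpha_j)$. The smeared components $\mathcal J^\pm=\mathcal J_j^0\pm\mathcal J_j^1$ are

$$\mathcal J^\pm(F)=\int dt\,e^{iHt}A_{F(t,\cdot)}e^{-iHt}.$$

Since $V$ and $W$ commute with $A_f$, one has $[K,A_f]=[H,A_{zf}]\pm iA_f$ and $[P,A_f]=-iA_{f'}$. The differentiation which gave (13) also gives $e^{-iHt}Ke^{iHt}=K-tP$ on $\mathcal D$. An integration by parts in $t$ then yields

$$-i[K,\mathcal J^\pm(F)]=\mathcal J^\pm\big((z\partial_t+t\partial_z\pm1)F\big).\tag{14}$$

Let $\Lambda_\xi$ be the boost of $(t,z)$ with rapidity $\xi$. By (14), the matrix elements of $e^{\mp\xi}B(\xi)^{-1}\mathcal J^\pm(F\circ\Lambda_{-\xi})B(\xi)$ on $\mathcal D$ are independent of $\xi$. This proves (4).

Finally, the support bound above lets $B(\xi)$ act invertibly on locally square integrable functions, through $\langle\phi,B(\xi)\psi\rangle=\langle B(-\xi)\phi,\psi\rangle$ for compactly supported $\phi$. If $Q_\pm\psi=M\psi$ and $\phi\in\mathcal D$, then (13) gives

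$$\langle Q_\pm\phi,B(\xi)\psi\rangle=e^{\pm\xi}\langle Q_\pm B(-\xi)\phi,\psi\rangle=Me^{\pm\xi}\langle\phi,B(\xi)\psi\rangle .\tag{15}$$

Thus $B(\xi)\psi$ is a solution with $E\pm P=Me^{\pm\xi}$, which completes the proof.

The result of Refs. [1,3] is the abelian case with $N=2$. For any $N$, the distribution of the invariant mass in a wave packet is exactly the same in all frames. The construction commutes with permutations of identical constituents, so it respects Fermi statistics.

## IV. Classification of covariant potentials

Let $\Omega$ be the set of configurations in which no two positions coincide. The result of the previous section has the following converse.

*Let all masses be positive. Let $V$ be smooth on $\Omega$, vanish when all positions coincide, and be rotation invariant if $d\ge2$. If $H$ is covariant, then either $d=1$ and $V$ is a flux potential, or $V=0$.*

The case $d\ge2$ is in the spirit of the no-interaction theorems of Refs. [15]. We assume nothing about the form of the boost generator.

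We first show that $\mathcal J_i$ and $\mathcal J_j$, $i\ne j$, commute at spacelike separation. Let $C(G)$ be the commutator $[\mathcal J^\mu_i(y),\mathcal J^\nu_j(y')]$ smeared with a test function $G(y,y')$. Take $G$ to have compact support in $|\Delta t|<|\Delta z|$, where $\Delta=y-y'$ and $z$ is one of the coordinate axes.

Expanding $G$ in spatial plane waves shows that the spatial integrals give a bounded operator. It is strongly continuous in $t,t'$ and vanishes at $t=t'$. If $\delta_\eta$ is a smooth approximation to the delta function, $C(G\,\delta_\eta(\Delta t))$ therefore tends strongly to zero, with its norm bounded by a seminorm of $G$. By (4) the same holds with $\Delta t$ replaced by $\Delta t\cosh\xi-\Delta z\sinh\xi$, with a uniform bound for bounded $\xi$. On the support of $G$,

$$\int d\xi\;\delta_\eta(\Delta t\cosh\xi-\Delta z\sinh\xi)\;\to\;(\Delta z^2-\Delta t^2)^{-1/2}\tag{16}$$

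with all derivatives, and only a bounded range of $\xi$ contributes. The limit is smooth and positive, so dominated convergence gives $C(G)=0$ for every such $G$.

Now fix a point of $\Omega$. Let $A=f(\boldsymbol x_i)\alpha_i^a$ and $A'=\tilde f(\boldsymbol x_j)\alpha_j^b$, where $f$ and $\tilde f$ are smooth, have small supports, and equal one near the two positions. Then $e^{iHt}Ae^{-iHt}$ commutes with $e^{iHt'}A'e^{-iHt'}$ for small $t,t'$.

The operators $H$, $A$ and $A'$ preserve $C_c^\infty(\Omega)$. On this space the exponentials can be Taylor expanded to any finite order, one at a time from the right. All Taylor coefficients of the commutator must vanish. They are differential operators, so $f$ and $\tilde f$ may be dropped near the chosen point. Writing $\mathrm{ad}\,X=[H,X]$, we obtain

$$[\mathrm{ad}^k\alpha_i^a,\;\mathrm{ad}^l\alpha_j^b]=0\quad\text{on }\Omega,\qquad i\ne j,\quad k,l\ge0 .\tag{17}$$

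Let $\mathfrak A_i$ be the algebra generated by the $\mathrm{ad}^k\alpha_i^a$. It is stable under $\mathrm{ad}$ and commutes with $\mathfrak A_j$. With no sum over $a$, it contains

$$\tfrac12\alpha_i^a[H,\alpha_i^a]=\alpha_i^ap_i^a-\boldsymbol\alpha_i\cdot\boldsymbol p_i-m_i\beta_i .\tag{18}$$

For $d\ge2$ it thus contains $\alpha_i^ap_i^a-\alpha_i^bp_i^b$ with $b\ne a$, whose anticommutator with $\alpha_i^a$ is $2p_i^a$. For $d=1$ it contains $\beta_i$, since $m_i\neq0$, and hence $\beta_i\alpha_i[H,\beta_i]=2p_i$. In both cases $\mathfrak A_i$ contains $p_i^a$ and $[H,p_i^a]=i\partial_i^aV$. Consequently

$$\partial_i^a\partial_j^bV=0,\qquad[\partial_i^aV,\partial_j^bV]=0\qquad(i\ne j).\tag{19}$$

Translation invariance, $\sum_j\partial_j^bV=0$, extends the first equation to $i=j$. So $V$ is affine on each connected component of $\Omega$.

For $d\ge2$ the set $\Omega$ is connected and dense. An affine, rotation invariant $V$ is constant, and thus zero.

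For $d=1$ the components are the orderings of the positions. In each of them $V$ is a linear function of the gaps between neighbors. Consider the gap which has the set $S$ on its left. By continuity, its coefficient is the value of $V$ at $x_j=0$ for $j\in S$ and $x_j=1$ for $j\notin S$. This value depends only on $S$, which proves (5).

Moreover, $\epsilon_S=-\sum_{j\in S}\partial_jV$ in any ordering which begins with $S$. If $S\subset S'$, there is an ordering in which both are initial segments. The second equation in (19) then gives (7), completing the proof.

The meson and baryon potentials of Refs. [1,2] in $D=3+1$ are therefore not covariant for any positive masses. The argument for covariant form factors in Ref. [10] relies on the expectation that the boosted wave function solves the equation of the new frame up to a gauge transformation. The energies might still be covariant even though the currents are not, and we examine them next.

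## V. The $\hbar$ expansion of moving bound states

Write $V=\hbar v$. We assume that $v$ is homogeneous of degree one and bounded below by a norm on the relative coordinates. This covers the meson and baryon potentials in both $D=1+1$ and $D=3+1$.

Let $m_j>0$ and $\mu=\sum m_j$. Take $P=\gamma\mu u$ along the $z$ axis, with $\gamma=(1-u^2)^{-1/2}$. Set $\delta=\hbar^{1/3}$ and $\boldsymbol y_j=\gamma\delta\,\boldsymbol x_j$. Then $\boldsymbol p_j=\gamma m_ju\,\hat{\boldsymbol z}+\gamma\delta\,\boldsymbol k_j$, where $\boldsymbol k_j=-i\partial/\partial\boldsymbol y_j$ and $\sum\boldsymbol k_j=0$. Without approximation,

$$L\equiv\frac{\gamma}{\delta^2}\big[H(P)-\gamma\mu\big]=\gamma^2\Big(-\frac{\Gamma}{\delta^2}+\frac{\Sigma}{\delta}\Big)+v(y).\tag{20}$$

Here $\Sigma=\sum_j\boldsymbol\alpha_j\cdot\boldsymbol k_j$ and $\Gamma=\sum_jm_j(1-b_j)$, where $b_j=u\alpha_j^z+\beta_j/\gamma$ satisfies $b_j^2=1$. Let $\Pi_j=\frac12(1+b_j)$, so that $\Pi=\prod_j\Pi_j$ projects on the kernel of $\Gamma$. The limit of $L$ is the Schrödinger operator

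$$h_\gamma=\sum_j\frac{\gamma^2\boldsymbol k_{j\perp}^2+k_{jz}^2}{2m_j}+v(y),\tag{21}$$

which has discrete eigenvalues $\lambda_0(\gamma)\le\lambda_1(\gamma)\le\dots$. The precise statement is as follows.

*For any fixed wave packet $\phi(y)=\Pi\phi(y)$, the spectral measure of $L$ converges weakly to that of $h_\gamma$ as $\hbar\to0$. Moreover, suppose locally normalizable solutions of $L\phi_\delta=\lambda_\delta\phi_\delta$ converge locally in $L^2$ to a nonzero normalizable function, with $\lambda_\delta\to\lambda$. Then $\lambda$ is an eigenvalue of $h_\gamma$.*

Since $E=\gamma\mu+\delta^2\lambda/\gamma$, the levels in either sense lie at

$$\sqrt{E^2-P^2}=\mu+\hbar^{2/3}\lambda_n(\gamma)+o(\hbar^{2/3}).\tag{22}$$

The proof is a Foldy–Wouthuysen reduction in the moving frame. From $\Pi_j\boldsymbol\alpha_j\Pi_j=u\hat{\boldsymbol z}\,\Pi_j$ we get $\Pi\Sigma\Pi=0$. For smooth, compactly supported $f=\Pi f$, define

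$$f_1=\Gamma^{-1}\Sigma f,\qquad f_2=\Gamma^{-1}(1-\Pi)\Sigma f_1,$$

with $\Gamma$ inverted on the range of $1-\Pi$. The negative powers of $\delta$ cancel, and in $L^2$

$$L\,(f+\delta f_1+\delta^2f_2)=\gamma^2\,\Pi\Sigma\Gamma^{-1}\Sigma f+vf+O(\delta).\tag{23}$$

The $j$th part of $\Sigma f$ has $b_j=-1$, so $\Gamma=2m_j$ on it. Only $\boldsymbol\alpha_j\cdot\boldsymbol k_j$ can return it to the range of $\Pi$, and

$$\Pi_j\,\boldsymbol\alpha_j\cdot\boldsymbol k_j\,(1-\Pi_j)\,\boldsymbol\alpha_j\cdot\boldsymbol k_j\,\Pi_j=(\boldsymbol k_j^2-u^2k_{jz}^2)\,\Pi_j .$$

The right side of (23) is therefore $h_\gamma f+O(\delta)$.

It follows that $(L-\zeta)^{-1}(h_\gamma-\zeta)f\to f$ for nonreal $\zeta$. The functions $f$ form a core for $h_\gamma$, as for any Schrödinger operator with a continuous nonnegative potential. The resolvents thus converge strongly on the range of $\Pi$, which implies the first statement.

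For the second, multiply the equation by $\delta^2$ and take the limit. This gives $\Gamma\phi=0$ for the limit function $\phi$. Testing the equation against $f+\delta f_1+\delta^2f_2$ then gives $\langle(h_\gamma-\lambda)f,\phi\rangle=0$ on the core. Hence $\phi$ is an eigenfunction.

For $d=1$ there are no transverse momenta. The masses (22) do not depend on $\gamma$, in agreement with Section III.

For $d\ge2$ *every* $\lambda_n(\gamma)$ is strictly increasing in $\gamma$. To see this, use the first $n+1$ eigenfunctions at the larger $\gamma$ as a trial space in the min-max principle at the smaller one. The transverse kinetic energy is strictly positive on this finite-dimensional space. In particular, no level of the moving system has the mass of the ground state at rest.

For a meson in $D=3+1$, with $v=cr$, the violation obeys

$$\gamma^{4/9}\;\le\;\frac{\lambda_0(\gamma)}{\lambda_0(1)}\;\le\;\Big(\frac{1+2\gamma^2}{3}\Big)^{1/3}.\tag{24}$$

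Both bounds use the fact that the lowest eigenvalue of $a\boldsymbol k^2+cr$ is proportional to $a^{1/3}c^{2/3}$. The upper bound follows from spherically symmetric trial functions.

For the lower bound, rescale the transverse coordinates so that the kinetic term is isotropic and the potential is $c\sqrt{\gamma^2\rho^2+z^2}$. Its sublevel sets have the same volumes as those of $c\gamma^{2/3}r$. Symmetric decreasing rearrangement preserves the norm of a wave function and does not increase its kinetic energy. It also does not increase the potential energy when the potential is replaced by $c\gamma^{2/3}r$ [16]. This proves (24).

At small velocity both bounds equal $1+\frac29u^2+O(u^4)$, the term of order $P^2$ which the corrections of Refs. [12,13] must cancel. At $\gamma=2$ the binding energy is too large by between 36% and 45%.

Equation (21) also shows how to restore the dispersion relation at this order, for all $N$ and all velocities. Replace $v(\boldsymbol x_\perp,z)$ by $v(\boldsymbol x_\perp/\gamma,z)$. A transverse rescaling then makes $h_\gamma$ unitarily equivalent to $h_1$. For a meson the replacement is

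$$\sigma|\boldsymbol x|\;\to\;\sigma\sqrt{\boldsymbol x^2-(\boldsymbol u\times\boldsymbol x)^2},\tag{25}$$

which is the familiar Nambu–Goto area swept per unit time, multiplied by the tension.

## VI. Relativistic mesons in $D=3+1$

We now drop the assumption of weak binding. For any $m\ge0$ and $\sigma>0$, consider

$$H(P)=\boldsymbol\alpha_1\cdot(\tfrac12\boldsymbol P+\boldsymbol k)+\boldsymbol\alpha_2\cdot(\tfrac12\boldsymbol P-\boldsymbol k)+m(\beta_1+\beta_2)+\sigma r\equiv H_0+\sigma r,\tag{26}$$

where $\boldsymbol k$ is now the unscaled relative momentum. The helicity $J_z$ is conserved. Let $E=M\cosh\xi$, $P=M\sinh\xi\ge0$ and $\gamma=\cosh\xi$. We write $\|\cdot\|_R$ for the $L^2$ norm on the ball $r<R$.

*Let $J\ge2$, and suppose that*

$$0<\kappa\le\min\Big\{\sqrt{8\sigma(J-1)/\gamma}-M/\gamma,\;\;E-P-\sigma R\Big\}.\tag{27}$$

*Then every locally normalizable solution of $H(P)\phi=E\phi$ with helicity $J$ satisfies*

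$$\big\|e^{\kappa(R-r)/8}\phi\big\|_R\le2\,\|\phi\|_R .\tag{28}$$

Thus, if $M^2<8\sigma(J-1)\gamma$, the solution is exponentially suppressed in the interior of the ball. This threshold depends on the frame.

The proof combines a splitting used for operators with spectral gaps with an exponential weight of Combes–Thomas type [17]. The eigenvalues of $H_0$ are $\pm E_1\pm E_2$, with $E_{1,2}^2=m^2+(\frac12\boldsymbol P\pm\boldsymbol k)^2$. Split a function of helicity $J$ in the domain of $H_0$ as $f=f_++f_-$, where $f_+$ is its projection on the branch $E_1+E_2$. The triangle inequality gives $H_0\le P$ on $f_-$, and $E_1+E_2\ge\sqrt{P^2+4\boldsymbol k_\perp^2}$.

Every spin component has $L_z\ge J-1$, so $\boldsymbol k_\perp^2\ge(J-1)^2/\rho^2$ as quadratic forms, with $\rho=|\boldsymbol x_\perp|$. The square root preserves inequalities between positive operators [18]. On $f_+$ we therefore have

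$$H_0\ge\omega\equiv\sqrt{P^2+4(J-1)^2/\rho^2}\;\ge\;P\tanh\xi+\frac{2(J-1)}{\gamma\rho},\tag{29}$$

where the last step is the Cauchy–Schwarz inequality. Now use $r\ge\rho$ and $E=P\tanh\xi+M/\gamma$, and minimize over $\rho$. By (27), $\omega+\sigma r-E\ge\kappa$ everywhere.

Put $\tilde V=\min(\sigma r,E-P)$. The functions $\omega+\tilde V-E$ and $E-P-\tilde V$ are nonnegative everywhere, and both are at least $\kappa$ on the ball. If $f$ is supported in the ball, then $\sigma rf=\tilde Vf$. The cross terms cancel in the following real part:

$$\begin{aligned}\mathrm{Re}\,\langle f_+-f_-,(H(P)-E)f\rangle&\ge\langle f_+,(\omega+\tilde V-E)f_+\rangle+\langle f_-,(E-P-\tilde V)f_-\rangle\\&\ge\kappa\big(\|f_+\|_R^2+\|f_-\|_R^2\big)\ge\tfrac12\kappa\|f\|^2 .\end{aligned}\tag{30}$$

Since $\|f_+-f_-\|=\|f\|$, we obtain $\|(H(P)-E)f\|\ge\frac12\kappa\|f\|$.

Take $f=\chi\phi$, with $\chi=e^{\kappa(R-r)/8}-1$ in the ball and $\chi=0$ outside. Then $(H(P)-E)f=-i(\boldsymbol\alpha_1-\boldsymbol\alpha_2)\cdot\nabla\chi\,\phi$ is square integrable, so $f$ is in the domain of $H_0$. Since $|\nabla\chi|=\frac18\kappa(\chi+1)$ in the ball, we get $\|\chi\phi\|\le\frac12\|\chi\phi\|+\frac12\|\phi\|_R$. This proves (28).

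We next compare (28) with the states at rest. In the matrix notation of Ref. [10], Eqs. (2.13) and (2.14), these include

$$\Phi=\Big[1+\frac2w\,(i\boldsymbol\alpha\cdot\nabla+m\gamma^0)\Big]\gamma_5\,F(r)\,Y_{JJ},\qquad w=M-\sigma r,\tag{31}$$

where

$$\Big(\frac{r^2F'}{w}\Big)'=\frac{r^2}{w}\,QF,\qquad Q=m^2+\frac{J(J+1)}{r^2}-\frac{w^2}{4}.\tag{32}$$

Local normalizability selects $F\propto r^J$ at the origin and $F\propto w^2$ at $w=0$.

Put $s=\sigma r/M$, $\nu=M^2/8\sigma$ and $\tilde F=sF/\sqrt{1-s}$. On $0<s<1$, Eq. (32) becomes

$$-\frac{d^2\tilde F}{ds^2}+\Big[\frac1{s(1-s)}+\frac{3}{4(1-s)^2}+\frac{8\nu m^2}{\sigma}+\frac{J(J+1)-\nu^2[4s(1-s)]^2}{s^2}\Big]\tilde F=0 .\tag{33}$$

The Friedrichs extension of this operator imposes the two regularity conditions. Its spectrum is discrete, and its lowest eigenvalue is continuous in $\nu$. That eigenvalue is positive for $\nu\le J$. For $\nu=(1+\eta)J$, with any fixed $\eta>0$, a fixed trial function supported near $s=\frac12$ makes it negative at large $J$.

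The lightest regular solution therefore has a mass $M_J$ with $M_J^2>8\sigma J$ and $M_J^2/8\sigma J\to1$. These states form the leading Regge trajectory.

They are bound at rest, in the following sense. The angular average of $\mathrm{Tr}\,\Phi^\dagger\Phi$ is proportional to

$$F^2+\frac{4}{w^2}\Big[F'^2+\Big(m^2+\frac{J(J+1)}{r^2}\Big)F^2\Big].$$

Fix $s_0\in(\frac12,1)$. For large $J$ we have $Q>0$ on $s_0\le s<1$. Choose $F>0$ near $s=1$ and integrate (32) inward. Both $F$ and $q=-r^2F'/w$ are then positive and decreasing in $r$ on this interval. Hence $F\le qw^2/(2\sigma r^2)$, which gives $(F/w)'<0$. Every term of the density is thus decreasing.

For $s_0<s_1<s_2<1$ and $R_i=s_iM_J/\sigma$, it follows that

$$\frac{\|\Phi\|^2_{R_1}}{\|\Phi\|^2_{R_2}}\ge\frac{s_1^3-s_0^3}{s_2^3-s_0^3}\qquad(P=0).\tag{34}$$

Now fix a rapidity $0<\xi<\ln2$ and choose the $s_i$ below $e^{-\xi}$. Let $0<c<\min\{\gamma^{-1/2}-\gamma^{-1},\,e^{-\xi}-s_2\}$. For large $J$, condition (27) holds with $M=M_J$, $R=R_2$ and $\kappa=cM_J$. Every locally normalizable solution with helicity $J$ and the covariant energy therefore obeys

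$$\|\phi\|^2_{R_1}\le4\,e^{-2c(s_2-s_1)J}\,\|\phi\|^2_{R_2}\qquad\Big(E=\sqrt{M_J^2+P^2}\Big).\tag{35}$$

The inner ball holds a fixed fraction of the probability at rest, but an exponentially small fraction in motion. Solutions with the covariant energy may exist, for instance those obtained by integrating away from the axis as proposed in [2,4]. By (35) they are expelled from the region which the meson occupies, so they do not describe the moving meson.

## VII. Conclusions

In $D=1+1$ the boost invariance found for two constituents holds for every color singlet, including baryons and multiquark states. The boosts are unitary and are given by the convergent series (12). They act on the locally normalizable solutions and transform the currents covariantly. The only property of the gauge interaction that is needed is the commutativity (7) of nested flux energies. For massive constituents this structure is also necessary.

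In $D=3+1$ an instantaneous linear potential does not define a covariant Born term. The currents are not covariant for any positive masses. The masses depend on the frame at order $\hbar^{2/3}$, which is the first order at which there is binding. The dispersion relation also fails on the leading Regge trajectory, even for massless quarks. A covariant Born term must therefore account for the transverse motion of the field from the outset. For weak binding, the replacement (25) restores the dispersion relation at all velocities.

Our results concern the Born Hamiltonian (2). It contains negative-energy components, and we have not claimed that its mass spectrum is discrete at finite $\hbar$. Loop corrections, and an exactly covariant extension of (25) to relativistic binding, are left open.
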